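# Periodicity and Synchronization in the Olami–Feder–Christensen Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattices of slowly driven threshold units are standard models of earthquake faults. In the Olami–Feder–Christensen model, a unit that reaches the threshold is reset and passes a fraction $\alpha$ of its whole force, including the part above threshold, to each neighbor. Simulations in the 1990s led to three claims: a homogeneous lattice becomes periodic; at least for small $\alpha$, its avalanches then consist of single topplings; and inhomogeneity creates large avalanches through synchronization. By following the supra-threshold force from one firing to the next, we prove the first claim, disprove the second, and prove the third for weak inhomogeneity.

The results hold for every nonconservative coupling. On a homogeneous network every orbit is asymptotically periodic and converges exponentially. On large tori of dimension at least two with random initial forces, however, with high probability a positive density of avalanches of any prescribed large size recurs forever. If a single unit is made slightly slower, the avalanches through it involve on average a fixed fraction of the network, for every initial condition and every system size. For moderate coupling, every avalanche eventually involves all units.

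## 1. Introduction

Units that charge slowly and discharge at a threshold describe neurons, pacemaker cells and segments of tectonic faults. One discharge can trigger others, so activity comes in avalanches. Olami, Feder and Christensen (OFC) [1] derived such a model from a spring-block description of a fault. They observed broad distributions of avalanche sizes even though each discharge dissipates force. Whether the model is truly critical has been debated ever since [2, 3].

The accepted explanation of its large avalanches starts from the lattice without boundary. Socolar, Grinstein and Jayaprakash [4], Grassberger [5], and Middleton and Tang [6] found numerically that the square torus settles into a state of period $1-4\alpha$ in which sites topple one at a time. Grassberger reported a more complicated regime above $\alpha\approx0.18$, whereas later work describes the attractor as periodic for all $\alpha$ [7, 8]. Middleton and Tang argued from simplified models that slower sites lock their neighbors and so build up large events. Related effects of disorder and defects were simulated in [9, 10].

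The closest rigorous results concern pulses of fixed size. Gabrielov [11] treated the abelian model. Herz and Hopfield [12] proved convergence to periodic states, using the total force as a Lyapunov function. Senn and Urbanczik [13] proved synchronization of similar nonleaky units with all-to-all coupling. In the OFC model the pulse grows with the amount by which the sender exceeds the threshold, so these results do not apply. To our knowledge, none of the three claims has been decided for this model.

We use an idea that Kirst and Timme [14] developed for oscillators with partial reset. They follow the part of the supra-threshold input that survives a firing, and they separate the timing of avalanches from the question of whether an avalanche stays together under the return map. In their model the surviving part remains with the sender. In the OFC model it goes to the neighbors, and we show that it can then also hold an avalanche together.

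The article proceeds as follows. Section 2 defines the model. Section 3 treats homogeneous networks, proving asymptotic periodicity (Theorem 3) and the persistence of large avalanches (Theorem 8). Section 4 shows that weak inhomogeneity produces avalanches of the size of the system (Theorem 10). Section 5 discusses what remains open, in particular the standard open boundary. Two technical lemmas are proved in the appendices.

## 2. Networks of Threshold Units with Transferred Overshoot

### 2.1. Toppling Rule and Overshoot

Consider a finite connected graph with $N\ge2$ sites, degrees $d_i$ and maximal degree $\Delta$. Fix
$$0<\alpha<1/\Delta,\qquad \kappa:=1-\Delta\alpha .$$
Site $i$ carries a force $u_i$, initially in $[0,1)$, which grows at a constant rate $v_i>0$.

A site with force $w\ge1$ is *unstable*. When it *topples*, it is reset to zero and each neighbor receives a *pulse* $\alpha w$. We call $\zeta=w-1$ the *overshoot*. A positive overshoot requires a pulse received earlier at the same instant.

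### 2.2. Avalanches and Update Order

Relaxation takes no time and proceeds in steps. In each step some nonempty set of unstable sites is reset, and then their pulses are delivered. The rule that selects this set is arbitrary. Every toppling lowers the total force by at least $\kappa$, so only finitely many occur in bounded time.

Topplings are ordered by time and, within an instant, by step. We write $u(t)\in[0,1)^N$ for the state after all topplings at time $t$. An *avalanche* is a connected component of the set of sites that topple at one instant. Its *size* is its number of topplings.

The update is *sequential* if adjacent sites never topple in the same step. This includes the usual parallel rule on a bipartite lattice, with simultaneous triggers handled one after another. Only Proposition 4 and Theorem 10 assume sequential update.

### 2.3. Natural Periods

**Definition 1.** The *natural period* of site $i$ is $P_i=(1-\alpha d_i)/v_i$. We set
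$$P=\min_iP_i,\qquad \theta=\max_iP_i/P .$$
A site is *slow* if $P_i>P$. The network is *homogeneous* if $\theta=1$.

Thus $P_i$ is the time that $i$ needs to recharge if each neighbor sends it one pulse of size $\alpha$. The OFC model with periodic boundary conditions is the *torus* $(\mathbb Z/L\mathbb Z)^d$ with $v_i=1$. It is homogeneous, with $\Delta=2d$ and $P=\kappa$.

## 3. Dynamics of Homogeneous Networks

### 3.1. Strategy of the Analysis

We first show that toppling times become periodic and that overshoots decay. Whether an avalanche survives then depends on whether its overshoots stay positive while they decay. This is a question about a linear return map. We show that small clusters fail this test and construct large clusters that pass it. Finally we insulate such a cluster from its surroundings, so that a local condition on the initial forces guarantees its survival.

### 3.2. Notation and Force Balance

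Let $A$ be the adjacency matrix and $Q=I-\alpha A$. The inverse $Q^{-1}=\sum_k(\alpha A)^k$ is nonnegative, with row sums at most $1/\kappa$. Also $(Q\mathbf 1)_i=v_iP_i$. If $V_i$ is the total force released by site $i$ during $(s,t]$, then
$$QV=(t-s)\,v+u(s)-u(t).\tag{3.1}$$
Every site has toppled by the time $t_0=\max_i1/v_i$.

### 3.3. Global Convergence to Periodic States

The first lemma adapts Dhar's burning argument [15]. It does not require homogeneity.

**Lemma 2.** *For $t\ge t_0$, every site topples during $(t,t+\theta P]$.*

*Proof.* Suppose some sites do not. Among them choose a site $i$ whose last toppling is earliest. Each neighbor of $i$ either topples during $(t,t+\theta P]$ or last toppled no earlier than $i$. So $i$ has received a pulse from every neighbor since its reset. Hence $u_i(t+\theta P)\ge v_iP_i+\alpha d_i=1$, a contradiction. ∎

For fixed pulses, Herz and Hopfield [12] use the opposite bound, that no unit fires twice within a period.

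**Theorem 3.** *Consider a homogeneous network with any initial condition. Put $T_n=t_0+nP$.*

1. *Each site topples at least once in every window $(T_{n-1},T_n]$, $n\ge1$. Over all these windows, its number of additional topplings plus the sum of its overshoots is at most $1/\kappa$.*
2. *For large $n$, site $i$ topples exactly once in the $n$-th window. There are constants $\tau_i$ such that the time and overshoot of this toppling satisfy*
$$t_i^n=\tau_i+nP+O\big((\Delta\alpha)^n\big),\qquad \zeta_i^n=O\big((\Delta\alpha)^n\big).$$
3. *If $t$ is not congruent to any $\tau_i$ modulo $P$, then $u(t+nP)$ converges at the same rate.*

*Proof.* Lemma 2 gives one toppling per window. On $(T_0,T_n]$, equation (3.1) reads
$$Q(V-n\mathbf 1)=u(T_0)-u(T_n)\le\mathbf 1 .$$
Hence $V_i-n\le1/\kappa$. The left side is the number of additional topplings plus the sum of the overshoots. This proves (1).

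For large $n$, each site therefore topples once per window. By Lemma 2 the bounded sequence $t_i^n-nP$ is then nonincreasing. Let $\tau_i$ be its limit, and put
$$\sigma_i^n=t_i^n-nP-\tau_i\ge0,\qquad r_i^n=\sum_{k\ge n}\zeta_i^k .$$
Let $C_i^n$ be the set of neighbors that topple no earlier than $i$ in the $n$-th window. Then
$$u_i(T_n)=v_i(T_n-t_i^n)+\alpha\sum_{j\in C_i^n}(1+\zeta_j^n).\tag{3.2}$$

By (3.1), $u(T_n)-u(T_{n+1})=Q\zeta^{n+1}$. So $u(T_n)$ converges, and it differs from its limit by $Qr^{n+1}$. By (3.2), the integer $|C_i^n|$ also converges and is eventually constant. Subtracting from (3.2) its limit gives, for large $n$,
$$v_i\sigma_i^n+r_i^{n+1}=\alpha\sum_{j\in C_i^n}r_j^n+\alpha\sum_{j\sim i,\ j\notin C_i^n}r_j^{n+1}.\tag{3.3}$$
The right side is at most $\Delta\alpha\max_jr_j^n$. This proves (2).

For $t$ as in (3) and large $n$, each site topples once between $t+nP$ and $t+(n+1)P$. Now (3) follows from (3.1) and (2). ∎

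On the square torus this establishes the period $1-4\alpha$ for all $\alpha<1/4$. The bound in (1) does not depend on the size of the system.

### 3.4. Impact of the Overshoot on Small Clusters

A site that overshoots returns an enlarged pulse to the site that triggered it. The latter tends to fire earlier in the next period and to leave its follower behind. This is the analogue of desynchronization by partial reset [14], and it rules out persistent overshoot in small clusters.

**Proposition 4.** *Consider a $\Delta$-regular graph with $v_i=1$ and sequential update. Every connected component $\Omega$ of the set of sites that have positive overshoot infinitely often satisfies*
$$|\Omega|\ge\frac{\log\big(1/(\Delta\alpha)\big)}{\log(3\Delta)} .$$
*In particular, if $\Delta\alpha<(3\Delta)^{-N}$, every orbit is exactly periodic after a finite time.*

*Proof.* The order of topplings in the $n$-th window orients the graph acyclically, with out-degrees $|C_i^n|$. An acyclic orientation is determined by its out-degrees, as one sees by removing sinks. So the orientation is eventually constant. For adjacent sites write $j\prec i$ if $j$ topples first.

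Choose $n_0$ so that for $n\ge n_0$ the orientation is constant, (3.3) holds, and the neighbors of $\Omega$ outside $\Omega$ have no overshoot. With $z=2\Delta\alpha$, define the convergent sums
$$\hat r_i=\sum_{n\ge n_0}z^{-n}r_i^n,\qquad \hat\sigma_i=\alpha^{-1}\sum_{n\ge n_0}z^{-n}\sigma_i^n ,$$
and let $M=\max_\Omega\hat r_i>0$.

Each $i\in\Omega$ has a neighbor $p(i)\prec i$ that topples at the same instant infinitely often. Then $\tau_{p(i)}=\tau_i$, and hence $\hat\sigma_{p(i)}\le\hat\sigma_i$. Equation (3.3) at $p(i)$ and at $i$ gives
$$\hat r_i\le\hat\sigma_i+2\Delta\,\hat r_{p(i)},\qquad \hat\sigma_i\le\sum_{j\succ i}\hat r_j+z\Delta M.\tag{3.4}$$

Extend $\prec$ to a linear order $<$ on $\Omega$. Let $i^*$ be the largest descendant of $i$, including $i$ itself, in the forest with parent map $p$. Then $\hat\sigma_i\le\hat\sigma_{i^*}$.

Define a second strict order by $i\lhd j$ if $i^*<j^*$, or if $i^*=j^*$ and $j<i$. A site $j\in\Omega$ satisfies $i\lhd j$ whenever $j=p(i)$ or $j\succ i^*$. Applying the second inequality of (3.4) at $i^*$ therefore yields
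$$\hat r_i\le3\Delta\max_{j\rhd i}\hat r_j+z\Delta M ,$$
where an empty maximum is zero. Iterating,
$$M\le z\Delta M\sum_{k<|\Omega|}(3\Delta)^k\le\Delta\alpha\,(3\Delta)^{|\Omega|}M .$$
This is the asserted bound. If there is no component $\Omega$, then (3.3) gives $\sigma_i^n=0$ for large $n$. ∎

### 3.5. Avalanches That Are Invariant under Return: An Explicit Family

For the rest of this section we work on the torus with $d\ge2$, so that $\alpha<1/4$. Sets that do not wrap around the torus are identified with subsets of $\mathbb Z^d$.

Fix $k\ge3$ with $\alpha(9/8)^{4k}>2^8$. In a coordinate plane define the *necklace*
$$H=\{x:|x|_1=k\}\cup\{x:|x|_1=k\pm1,\ x_1x_2\ne0\}.$$
List the sites of norm $k$ counterclockwise as $y_0=(k,0),\dots,y_{4k-1}$. Call the other sites of $H$ *links*. Each link has exactly two neighbors in $H$, which are cyclically consecutive sites $y_j$. The eight consecutive pairs that contain a point of an axis have one link each. The other $4k-8$ pairs have two.

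Orient the edges by $y_j\prec\text{link}\prec y_{j+1}$ for $j\le4k-2$. The remaining link $(k,-1)$ comes after both of its neighbors.

Attach a *stem*, an induced path $0\prec1\prec\dots\prec m$ whose only contact with $H$ is an edge $m\prec y_0$. For example, the stem may run along the positive first axis. The stem and the necklace form the *cluster*. Its orientation is acyclic, and its only source is the *leader* $0$. Let $K$ be the cluster without its leader.

Suppose the cluster topples as one avalanche, in an order compatible with $\prec$, with overshoots $\zeta\in\mathbb R^K$. Suppose also that each outside neighbor sends one pulse $\alpha$ per period. The leader then fires again after time $P-\alpha\zeta_1$. If the avalanche stays together, its new overshoots $\zeta'=\mathbf M\zeta$ are determined by
$$\zeta_i'=\alpha\sum_{j\succ i}\zeta_j+\alpha\sum_{j\prec i}\zeta_j'-\alpha\zeta_1,\qquad i\in K,\tag{3.5}$$
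where the sums run over neighbors in $K$.

**Lemma 5.** *For all sufficiently large $m$ and every $\varepsilon>0$, there is a nonempty open set of vectors $\zeta\in\mathbb R^K$ such that $\mathbf M^n\zeta$ has positive entries for all $n\ge0$ and $\sum_n\|\mathbf M^n\zeta\|_\infty<\varepsilon$.*

The proof is in Appendix A. The many parallel routes around the necklace slow down the decay of its overshoots. The stem attenuates these overshoots before they reach the leader, so the negative term in (3.5) stays small.

### 3.6. Persistence of Avalanches for Random Initial Conditions

**Definition 6.** Let $J=(P/8,3P/8)$. A state is *checkered* on a subset of $\mathbb Z^d$ if the sites of one parity, called *high*, have $1-u_i\in J$, and those of the other parity, called *low*, have $u_i\in J$. The *due times* of a high site are $1-u_i+P\mathbb Z$. Those of a low site are $-u_i+P\mathbb Z$.

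In a state that is checkered everywhere, each site topples at its due times without overshoot. The next lemma, proved in Appendix B, shows that a bounded checkered neighborhood is enough.

**Lemma 7.** *There is $R_0=R_0(d,\alpha)\ge1$ with the following property. If $u(0)$ is checkered on the ball of radius $R_0$ around $x$, then, whatever the other initial forces, $x$ topples exactly at its positive due times. It never overshoots and never topples at the same instant as a neighbor.*

**Theorem 8.** *Let $d\ge2$ and $0<\alpha<1/(2d)$. On the torus with $N=L^d$ sites, let the initial forces be independent, with a common law of full support in $[0,1)$.*

*There is $s_0$ such that, for $s=1$ and for every $s\ge s_0$, the following holds with some $c>0$ and all large $L$. With probability at least $1-e^{-cN}$, there are at least $cN$ disjoint sets of $s$ sites, each of which topples as one avalanche of size $s$ in every period, forever. For $s\ge s_0$ these avalanches always contain positive overshoots, so the orbit never becomes exactly periodic.*

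*Moreover, for $d=2$ and large $L$, a nonempty open set of initial conditions has an avalanche of size at least $N/3$ in every period.*

*Proof.* Take a cluster as in Lemma 5, and let $W$ be the set of sites within distance $2R_0+1$ of it. We construct a nonempty open set of initial forces on $W$ for which the cluster recurs forever, whatever the forces outside $W$.

*Initial forces.* Extend $\prec$ by putting even sites outside the cluster before all their neighbors, and odd sites outside the cluster after all their neighbors. Choose times $t_i^0$ at distance less than $P/16$ from

- $P/4$, for even sites outside the cluster;
- $P/2$, for the leader;
- $3P/4$, for odd sites outside the cluster.

Put $t_i^0=t_0^0$ on $K$. Choose $\zeta^0$ from Lemma 5 with $\varepsilon=\min(\alpha,P/16)$. Set $\zeta^n=\mathbf M^n\zeta^0$, extended by zero outside $K$. Define
$$u_i(0)=1+\zeta_i^0-t_i^0-\alpha\sum_{j\prec i}(1+\zeta_j^0),\qquad i\in W.\tag{3.6}$$
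These forces lie in $(0,1)$ and are checkered outside the cluster. There is one free parameter per site, and (3.6) can be solved for the parameters successively along $\prec$. So the resulting forces form an open set.

*Insulation.* By Lemma 7, each site at distance $R_0+1$ from the cluster topples exactly at the times $t_i^0+nP$, without overshoot. These sites separate the sites within distance $R_0$ from the rest of the torus.

*The inner region.* For sites within distance $R_0$, define $t_i^n$ by
$$t_i^{n+1}-t_i^n=P+\zeta_i^{n+1}-\alpha\sum_{j\succ i}\zeta_j^n-\alpha\sum_{j\prec i}\zeta_j^{n+1}.\tag{3.7}$$
By (3.5), all sites of the cluster have the same times. Each $t_i^n-nP$ is nonincreasing and falls by less than $P/16$ in total. So in every period the even sites, the cluster and the odd sites are scheduled in this order, in disjoint time intervals.

We check by induction over the topplings that this schedule is the actual dynamics. By (3.6) and (3.7), site $i$ has force $1+\zeta_i^n$ at its scheduled toppling, and its force increases between topplings. A site outside $K$ therefore reaches the threshold by the drive, exactly at $t_i^n$. A site in $K$ has force at most $1+\zeta_i^n-\alpha<1$ until all its predecessors have toppled, and it is unstable afterwards. It receives no further pulse before it topples, because its successors wait for it. This proves the claim about $W$.

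*Counting.* Straight stems give every size $s\ge s_0$. For $s=1$ use Lemma 7 directly. The torus contains a number proportional to $N$ of disjoint translates of $W$. Their initial forces fall into the open set independently, each with the same positive probability. A Chernoff bound gives the first assertion.

For the last assertion, let the stem wind through every second column of a box of side $L-O(1)$. It is an induced path with $N/2-O(L)$ sites. ∎

**Corollary 9.** *In the setting of Theorem 8 there is $c'>0$, independent of $L$, such that for large $L$, with probability at least $1-e^{-c'N}$, the mean size of the avalanches up to time $t$ lies in $[1+c',1/c']$ for all large $t$.*

*Proof.* By Theorem 3 there are eventually $N$ topplings per period. By Theorem 8 with $s=1$ and $s=s_0$, the number of avalanches per period lies between $cN$ and $(1-c)N$. ∎

## 4. Synchronization by Weak Inhomogeneity

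We return to a general graph. The periodic states of Section 3 are not robust against differences in the natural periods, however small.

**Theorem 10.** *Assume sequential update and*
$$1<\theta<1+\alpha\kappa .$$
*Then the following hold for every initial condition.*

1. *For every site, the topplings that belong to an avalanche containing a slow site make up a fraction at least $\kappa/\theta-o(1)$ of its topplings up to time $t$, as $t\to\infty$.*
2. *If there is exactly one slow site, the avalanches containing it have mean size at least $(\kappa/\theta-o(1))N$.*
3. *If there is exactly one slow site and $\Delta\alpha(1+\theta)<1$, then after a finite time every avalanche topples every site exactly once.*

*Proof.* The *interval* of a toppling is the stretch since the previous toppling of the same site. By Lemma 2, all topplings after $t_1=t_0+\theta P$ have intervals of length at most $\theta P$.

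*Step 1: eventually each interval of site $i$ contains exactly $d_i$ pulses.* Consider a toppling of $i$ after $t_1$, with force $w$ and interval length $T$. Let its interval contain the pulses $\alpha w_1,\dots,\alpha w_m$. Then $w=v_iT+\alpha\sum_jw_j$ and $v_iT\le\theta(1-\alpha d_i)$. Hence
$$w-\theta\le\alpha\theta(m-d_i)+X,\qquad X:=\alpha\sum_{j=1}^m(w_j-\theta)^+.\tag{4.1}$$
Put $\beta=\alpha-(\theta-1)$. The hypothesis on $\theta$ says that $\Delta\alpha^2<\beta<\alpha$. We claim that
$$(w-\theta)^+\le\alpha\theta(m-d_i)+\frac\alpha\beta X.\tag{4.2}$$
If $m\ge d_i$, this follows from (4.1), whose right side is then nonnegative. If $m<d_i$, then (4.1) and $w\ge1$ give $X\ge\beta$. In that case (4.2) follows from
$$(w-\theta)^+\le(w-\theta)+(\theta-1),\qquad \theta-1\le(\theta-1)X/\beta .$$

Sum (4.2) over all topplings in $(t_1,t]$. A toppling of $i$ sends $d_i$ pulses, and each pulse is counted in at most one interval. So there is a constant $C$, independent of $t$, with
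$$\sum(m-d_i)\le C,\qquad \sum X\le\Delta\alpha\sum(w-\theta)^++C .$$
Since $\Delta\alpha^2/\beta<1$, it follows that
$$\sum(w-\theta)^+<\infty,\qquad\sum X<\infty,\tag{4.3}$$
where the sums run over all topplings after $t_1$.

Each toppling with $m<d_i$ has $X\ge\beta$, so there are finitely many of them. The bound on $\sum(m-d_i)$ then shows that only finitely many have $m>d_i$.

*Step 2: eventually neighbors alternate.* Suppose an interval of $i$ ends after all these exceptions and contains no pulse from a neighbor $j$. Since the update is sequential, it lies strictly inside an interval of $j$. That interval contains two pulses from $i$, so by Step 1 it misses some other neighbor of $j$.

Repeating the argument gives an infinite, strictly increasing sequence of nested intervals. This is impossible, because distinct intervals of one site are never nested. Thus each interval eventually contains exactly one pulse from every neighbor. In particular, the toppling counts of any two sites differ by $O(1)$.

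*Step 3: late topplings are triggered from a slow site.* Call a toppling *late* if $T>P$, and consider one at a large time. If the site $i$ is not slow, then $w\ge v_iT+\alpha d_i>1$. So some neighbor $j$ toppled earlier at the same instant.

By Step 2, the previous toppling of $j$ preceded the previous toppling of $i$. Hence the present toppling of $j$ is also late. Continuing backwards, we find a path from a slow site to $i$ whose sites topple in order at this instant.

*Step 4: late topplings are frequent.* Let $o$ be a site with $P_o=\theta P$, and put $f=Q^{-1}v$. Since $v\le Q\mathbf 1/P$, we have $f\le\mathbf 1/P$. Therefore $f_o\le v_o+\alpha d_o/P$, that is,
$$1-Pf_o\ge v_o(\theta-1)P .$$
By (3.1), site $o$ releases force $f_ot+O(1)$ up to time $t$. By Step 2, every site therefore topples $n\le f_ot+O(1)$ times. If $n'$ of these topplings are late, then
$$t\le Pn+(\theta-1)Pn'+O(1).$$
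It follows that $n'\ge v_ot-O(1)$. Since $n\le t/P+O(1)$ and $v_oP=(1-\alpha d_o)/\theta\ge\kappa/\theta$, Step 3 gives (1). Summing over sites gives (2).

*Step 5: complete synchronization.* By (4.3), all toppling forces are at most $\theta+o(1)$ at large times. So the intervals of the slow site $o$ satisfy
$$v_o(T-P)\ge1-\alpha d_o\theta-\frac{1-\alpha d_o}{\theta}-o(1)=\frac{\theta-1}{\theta}\big(1-\alpha d_o(1+\theta)\big)-o(1).$$
Under the hypothesis of (3), every toppling of $o$ is therefore eventually late.

By Step 4, any site $i$ has a late toppling at some large time $t$. By Step 3, it is reached at that instant by a path from $o$. Alternation along this path prevents $i$ from toppling again before the next toppling of $o$, at a time $t'>t+P$.

The next toppling of $i$ is thus late as well, so it occurs together with a toppling of $o$. Since $\theta P<2P$, it occurs at $t'$. By induction, $i$ topples from then on exactly when $o$ does. ∎

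**Remark 11.** The admissible range of $\theta$ does not depend on $N$. On the square torus, the extra inequality in (3) holds throughout this range when $\alpha\le0.12$.

The theorem also covers a square with open boundaries whose boundary sites are driven so that their natural period is $\theta P$. Avalanches then connect the center to the boundary in a fixed fraction of all periods, however large the square is. For $\theta=1$ the same square is asymptotically periodic, by Theorem 3.

## 5. Discussion

The overshoot governs the long-time dynamics of the OFC model. In a homogeneous network each site has a finite overshoot budget, which forces asymptotic periodicity. The budget need not be spent in finite time, and large clusters can use it to stay together forever. A slow site renews the overshoot and thereby triggers avalanches across the network. All three effects occur for every nonconservative $\alpha>0$.

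The outcome differs from that of partial reset in all-to-all networks [14], where the largest clusters are the first to split. Here small clusters lose their overshoot and suitable large ones keep it. The density obtained in Theorem 8 is very small, and the overshoots that sustain these avalanches decay geometrically. This may explain why simulations at small $\alpha$ did not show them. The sensitivity of the model to numerical precision was noted in [7].

The standard open boundary is not covered. With uniform drive on the square lattice, edge sites have $P_i/P=1+\alpha/\kappa$ and corners have $P_i/P=1+2\alpha/\kappa$, whereas Theorem 10 requires $\theta<1+\alpha\kappa$. For small $\alpha$, an open edge thus lies just beyond the range in which we prove that neighbors alternate. Whether the avalanche sizes in that model follow a power law remains open.

## Appendix A. The Spectrum of the Return Map

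*Proof of Lemma 5.* It suffices to show that, for large $m$, the matrix $\mathbf M$ has a simple eigenvalue $\lambda_m\in(0,1)$ with a positive eigenvector $\varphi$, and that all other eigenvalues have smaller modulus. The matrices $\lambda_m^{-n}\mathbf M^n$ are then bounded and fix $\varphi$. So a small neighborhood of a small positive multiple of $\varphi$ has the required properties.

**A.1. Elimination of the stem.** Let $B_{ij}=1$ if $j\prec i$, and $B_{ij}=0$ otherwise. Write $\delta_i$ for the coordinate vectors. Since $B$ is nilpotent, (3.5) gives
$$\det(z-\mathbf M)=z^{|K|}\det E(z),\qquad E(z)=I-\alpha B-\frac\alpha zB^{T}+\frac\alpha z\mathbf 1\delta_1^{T}.$$

Write $\zeta_{m+1}=\zeta_{y_0}$ and $\zeta_0=\zeta_{-1}=0$. The stem rows of $E(z)\zeta=0$ read
$$z\zeta_j=\alpha\zeta_{j+1}+\alpha z\zeta_{j-1}-\alpha\zeta_1,\qquad 1\le j\le m .$$
This equation also holds trivially for $j=0$. The differences $\zeta_j-\zeta_{j-1}$ therefore obey the linear recursion with characteristic polynomial $\alpha x^2-zx+\alpha z$. Its roots are $1/g$ and $zg$, where
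$$g(z)=\frac{1-\sqrt{1-4\alpha^2/z}}{2\alpha}=\sum_{n\ge1}g_nz^{-n},\qquad g_n>0 .$$

Put $z_0=\alpha/(1-\alpha)>4\alpha^2$. Then $g(z_0)=1$. For any fixed $z_1>z_0$ and all $|z|\ge z_1$, positivity of the coefficients gives $|g|\le g(z_1)<1$ and $|zg|\le z_0<1$. The stem rows are equivalent to
$$\zeta_j=S_j\zeta_1\quad(j\le m+1),\qquad S_j=\sum_{i=1}^j\frac{g^{-i}-(zg)^i}{g^{-1}-zg}.$$

Uniformly on $|z|\ge z_1$, we have $g^{j-1}S_j\to(1-g)^{-1}(1-zg^2)^{-1}$. Hence $S_m/S_{m+1}\to g$ and $1/S_{m+1}\to0$ uniformly. In particular $S_{m+1}\ne0$ for large $m$, so the stem block of $E(z)$ is invertible. Its Schur complement, a matrix indexed by $H$, is
$$E_m(z)=I-\alpha B_H-\frac\alpha zB_H^T-\alpha\frac{S_m}{S_{m+1}}\delta_{y_0}\delta_{y_0}^T+\frac{\alpha}{zS_{m+1}}\mathbf 1\delta_{y_0}^T .$$
The eigenvalues of $\mathbf M$ in $|z|\ge z_1$ are thus the zeros of $\det E_m$, with multiplicity. Moreover $E_m\to I-F$ uniformly there, where
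$$F(z)=\alpha B_H+\frac\alpha zB_H^T+\alpha g(z)\,\delta_{y_0}\delta_{y_0}^T .$$

**A.2. The limiting problem.** For real $z\ge z_0$, the matrix $F(z)$ is nonnegative and irreducible. Its spectral radius is continuous and strictly decreasing in $z$.

At $z_0$, a step to a successor has weight $1-\alpha$ and a step to a predecessor has weight $\alpha$. Counting the walks that go once around the necklace gives
$$\big(F(z_0)^{8k}\big)_{y_0y_0}\ge2^{4k-8}\,\alpha\,(1-\alpha)^{8k-1}\ge2^{-8}\alpha\,(9/8)^{4k}>1 .$$
So the spectral radius exceeds $1$ at $z_0$. At $z=1$, all row sums are at most $4\alpha<1$. Hence the spectral radius equals $1$ at a unique $\lambda\in(z_0,1)$.

The Perron root is simple. Its derivative at $\lambda$ is negative, because $F'(\lambda)$ is nonpositive and nonzero and both Perron vectors are positive. So $\lambda$ is a simple zero of $\det(I-F)$.

If $|z|\ge\lambda$ and $z\ne\lambda$, then $|F(z)|\le F(\lambda)$ entrywise. The inequality is strict at $(y_0,y_0)$, because $|g(z)|<g(\lambda)$. So $F(z)$ has spectral radius less than $1$. We can therefore choose $z_1\in(z_0,\lambda)$ such that $\lambda$ is the only zero in $|z|\ge z_1$, including infinity.

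**A.3. Long stems.** Apply the theorems of Rouché and Hurwitz in the variable $1/z$. For large $m$, the function $\det E_m$ has exactly one zero $\lambda_m$ in $|z|\ge z_1$. This zero is simple and tends to $\lambda$. It is real, since nonreal zeros come in pairs.

Suitably normalized kernel vectors of $E_m(\lambda_m)$ converge to the Perron vector of $F(\lambda)$, so they are positive for large $m$. On the stem, the eigenvector has entries $\zeta_j=\zeta_{y_0}S_j/S_{m+1}$. These are positive because $0<zg<1<1/g$ at $z=\lambda_m$. ∎

## Appendix B. Insulation by Checkered Regions

**B.1. A weighted force balance.** We first prove Lemma 7 under an additional hypothesis.

**Lemma 12.** *There is $R=R(d,\alpha)\ge3$ with the following property. Let $u(0)$ be checkered on the ball $D$ of radius $R$ around $x$, and let $T$ be a positive multiple of $P/2$. Suppose that, for every $i\in D$, the $k$-th toppling of $i$ occurs no later than its $k$-th positive due time whenever that due time is at most $T$.*

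*Then during $(0,T]$ the site $x$ topples exactly at its due times, without overshoot, and never at the same instant as a neighbor. Its force at time $T$ is the same as in the fully checkered evolution.*

*Proof.* Bars denote quantities of the fully checkered evolution. For $i\in D$, let $n_i\ge\bar n_i$ be the number of topplings in $(0,T]$, and let $V_i$ be the force released. Put
$$Y_i=V_i-\bar n_i\ge n_i-\bar n_i\ge0 .$$
By (3.1), $Y_i\le1+1/P$. On the ball $D'$ of radius $R-1$, it also gives
$$(QY)_i=\bar u_i(T)-u_i(T).\tag{B.1}$$

Regard each site as having toppled with force $1$ at its negative due times. This is consistent with $u(0)$. Let $s_i$ be the time of the last toppling of $i$ up to $T$. For $i\in D'$, let $k_i$ be the number of neighbors whose last toppling is no earlier than that of $i$. Then
$$u_i(T)\ge T-s_i+\alpha k_i,\qquad\bar u_i(T)=T-\bar s_i+\alpha\bar k_i .$$

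Set $a_i=\bar s_i-s_i\ge0$ if $n_i=\bar n_i$, and $a_i=0$ otherwise. In the second case $Y_i\ge1$ and $s_i-\bar s_i\le T-\bar s_i\le7P/8$. In both cases (B.1) gives
$$(QY)_i\le\tfrac78PY_i-a_i+\alpha(\bar k_i-k_i).\tag{B.2}$$

Put $b_i=Y_i+4a_i/P$ and $\omega_i=e^{-\gamma\operatorname{dist}(i,x)}$. Here $\gamma>0$ is fixed by
$$\eta:=\Delta\alpha(e^\gamma-1)=P/32 .$$
We multiply (B.2) by $\omega_i$ and sum over $D'$. Terms that involve $D\setminus D'$ contribute at most $\epsilon_R=O(R^{d-1}e^{-\gamma R})$, uniformly in $T$. The left side is at least $(P-\eta)\sum\omega_iY_i-\epsilon_R$.

Consider an edge $\{i,j\}$ in $D'$ with $\bar s_i<\bar s_j$. It is counted in $\bar k_i$ but not in $\bar k_j$, and in at least one of $k_i$ and $k_j$. Its contribution to $\sum\omega(\bar k-k)$ is therefore nonpositive unless $j$ last toppled before $i$. In that case the contribution is at most $(e^\gamma-1)\min(\omega_i,\omega_j)$.

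For such an edge, either one endpoint has an additional toppling, or $a_j\ge\bar s_j-\bar s_i\ge P/4$. Either way $b_i+b_j\ge1$. Consequently
$$\alpha\sum\omega_i(\bar k_i-k_i)\le\eta\sum\omega_ib_i+\epsilon_R .$$
Combining these estimates gives
$$(P/8-2\eta)\sum_{i\in D'}\omega_ib_i\le2\epsilon_R .$$

Choose $R$ so large that this forces $b_y<1/2$ for all $y$ within distance $2$ of $x$. The same bound holds with $T$ replaced by any smaller positive multiple of $P/2$. So each such $y$ topples exactly once per due time, and less than $P/8$ ahead of it.

Among these sites, high and low sites thus topple alternately, in disjoint time intervals. Hence $x$ and its neighbors never overshoot. Between consecutive topplings, $x$ receives exactly $\Delta$ pulses of size $\alpha$, so its intervals have length $P$. Finally $Y=0$ at $x$ and its neighbors, and (B.1) gives $u_x(T)=\bar u_x(T)$. ∎

**B.2. Proof of Lemma 7.** For $T=P/2$, the hypothesis of Lemma 12 holds automatically. Only high sites are due, and the drive alone brings them to threshold in time. After this half period, the fully checkered evolution is again checkered, with high and low exchanged and the same due times.

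Choose an integer $q$ with $qP/2\ge1+P$, and set $R_0=(q+1)R$. Apply Lemma 12 to $q$ successive half periods, reducing the radius by $R$ each time. At time $qP/2$ the state is checkered on the ball of radius $R$, and every site of that ball has toppled exactly at its due times.

The last of these topplings occurred after $t_0=1$. By Lemma 2, all subsequent intervals have length at most $P$. So, starting from time $qP/2$, the hypothesis of Lemma 12 holds for every $T$. ∎
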